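\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Torus $n$-Point Functions for Free Boson and Lattice Vertex Operator
Algebras from a Single Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Mason--Tuite formula for all genus one $n$-point
functions of free boson and lattice vertex operator algebras. The entire
formula is read off from one trace, which is evaluated by the binomial theorem.
\end{abstract}

\section{Introduction}

Zhu \cite{Z} attached to each module of a vertex operator algebra (VOA) a family
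of traces, its $n$-point functions at genus one. For free boson and lattice VOAs
the case $n=1$ was studied by Dong, Mason and Nagatomo \cite{DMN}. Mason and
Tuite \cite{MT} then evaluated every $n$-point function on a Fock basis. Their
answer is a product of prime forms, determined by the lattice vectors, times a
sum over the involutions of the set of oscillators occurring in the states. Our
aim is to prove this result, Theorem \ref{main} below, by a direct calculation
valid for all ranks and all states at once. One range of summation in \cite{MT}
has to be corrected, as explained in Remark \ref{misprint}.

The proof in \cite{MT} treats the two factors separately. The sum over
involutions is found by solving Zhu's recursion. The product of prime forms is
found by reducing to a $1$-point function, transferring it to the vacuum module,
and resumming over isomorphism classes of labelled matchings weighted by their
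automorphism groups. Two special cases are also characterized there by their
elliptic properties, assuming meromorphy. The extension to Heisenberg
intertwiners in \cite{TZ} again uses Zhu's recursion. Tuite \cite{T} obtains a
generating function at every genus, of the same shape as Proposition
\ref{currents} below, from Schottky sewing and a generalization of the MacMahon
Master Theorem.

None of this machinery is needed here. The trace of a product of free field
exponentials is the exponential of a quadratic expression. Its value at lattice
vectors is the product of prime forms, and its multilinear Taylor coefficients
at that point give the sum over involutions. The only facts quoted from VOA
theory are the construction of lattice VOAs and two general properties of vertex
operators at genus zero.

The ingredients have a history, and we claim only their assembly into a short
and complete proof. The oscillator trace of Lemma \ref{trace}, and the device of
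writing a current as the linear term of an exponential, are standard in one-loop
string theory \cite[Chapters 7 and 8]{GSW}. The recovery of Fock states by
expanding current insertions appears in \cite{MT} for the free boson and in
\cite{T} in general. A recent treatment of Heisenberg $1$-point functions by
Wick's formula is given in \cite{BFMN}.

Section 2 fixes our conventions for VOAs. Section 3 contains the proof, which
consists of two lemmas, a proposition and a comparison of coefficients. Section 4
deduces convergence and discusses the correction just mentioned.

We end the introduction with notation, which follows \cite{MT}. Let
$q=e^{2\pi\mathrm{i}\tau}$ with $\tau$ in the upper half-plane, and write
$q_i=e^{z_i}$, $z_{ij}=z_i-z_j$ and
$\eta(\tau)=q^{1/24}\prod_{k\ge1}(1-q^k)$. The Eisenstein series are $E_k=0$ for
odd $k$ and
\[
E_k=-\frac{B_k}{k!}+\frac{2}{(k-1)!}\sum_{d\ge1}\frac{d^{k-1}q^d}{1-q^d}
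\]
for even $k\ge2$, where $B_k$ is a Bernoulli number. The prime form $K$ and the
functions $P_k$ are determined by
\begin{equation}
K(z)=z\exp\Big(-\sum_{k\ge2}\frac{E_k}{k}z^k\Big),\qquad
P_1=\frac{K'}{K},\qquad P_{k+1}=-\frac{P_k'}{k},  \label{K}
\end{equation}
with $\tau$ suppressed. Thus $P_1(z)=z^{-1}-\sum_k E_kz^{k-1}$ and
$P_2(z)=z^{-2}+\sum_k(k-1)E_kz^{k-2}$.

Write $[w^k]$ for the coefficient of $w^k$ in a Laurent expansion at $w=0$. The
binomial theorem and Taylor's theorem give, for $r,r'\ge1$,
\begin{align}
C(r,0)&:=(-1)^{r+1}E_r=[w^{r-1}]P_1(w), \label{C0}\\
D(r,0,z)&:=(-1)^{r+1}P_r(z)=[w^{r-1}]P_1(z+w), \label{D0}\\
C(r,r')&:=c_{rr'}E_{r+r'}=[w^{r-1}][\tilde w^{r'-1}]P_2(w-\tilde w), \label{C}\\
D(r,r',z)&:=c_{rr'}P_{r+r'}(z)=[w^{r-1}][\tilde w^{r'-1}]P_2(z+w-\tilde w),
\label{D}
\end{align}
where $c_{rr'}=(-1)^{r+1}\frac{(r+r'-1)!}{(r-1)!(r'-1)!}$. The polar term
$(w-\tilde w)^{-2}$ is homogeneous of negative degree, so it contributes nothing
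to (\ref{C}), whichever variable is expanded first. Since $P_2$ is even,
$C(r,r')=C(r',r)$ and $D(r,r',z)=D(r',r,-z)$.

We also need the $q$-expansion of $K$. Put
\[
g(z)=\sum_{d\ge1}\frac{q^d}{1-q^d}\,\frac{e^{dz}}{d}.
\]
Insert the definition of $E_k$ in (\ref{K}) and sum over $k$, using
$\sum_{k\ge2}\frac{B_k}{k\cdot k!}z^k=\log\frac{e^{z/2}-e^{-z/2}}{z}$. This gives
\begin{equation}
K(z)=(e^{z/2}-e^{-z/2})\exp\big(2g(0)-g(z)-g(-z)\big). \label{Kq}
\end{equation}
Hence the function $G(z)=\log(1-e^{-z})+2g(0)-g(z)-g(-z)$, for $\re z>0$,
satisfies
\begin{equation}
e^{G(z)}=e^{-z/2}K(z),\qquad G'=P_1-\tfrac12,\qquad G''=-P_2. \label{G}
\end{equation}

Finally, $\Inv(\Phi)$ is the set of permutations $\varphi$ of a finite set $\Phi$
with $\varphi^2=1$. Taking orbits identifies these with the partitions of $\Phi$
into pairs and singletons.

\section{Vertex Operator Algebras}

We recall what we need from \cite{FLM}, \cite{FHL} and \cite{Z}. Let $L$ be a
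positive definite even lattice of rank $l$ with bilinear form $(\,,)$, and let
$a_1,\ldots,a_l$ be an orthonormal basis of $\mathfrak H=\mathbb C\otimes L$. The
Heisenberg, or free boson, VOA $M$ is the polynomial ring in the variables
$a_c(-k)$, for $1\le c\le l$ and $k\ge1$, where $a_c(-k)$ has weight $k$. The
lattice VOA is
\[
V_L=\bigoplus_{\beta\in L}M\otimes e^\beta,
\]
where $e^\beta$ has weight $(\beta,\beta)/2$. Both have central charge $l$.

For $h\in\mathfrak H$ the operators $h(k)$ are linear in $h$ and act as follows.
For $k\ge1$, $a_c(-k)$ acts by multiplication and $a_c(k)$ acts as
$k\,\partial/\partial a_c(-k)$, while $h(0)$ is the scalar $(h,\beta)$ on
$M\otimes e^\beta$. Thus $[h(k),h'(k')]=k(h,h')\delta_{k,-k'}$. Identifying $h$
with the state $h(-1)\mathbf 1$, we have
\begin{align}
Y(h,x)&=\sum_{k\in\mathbb Z}h(k)x^{-k-1}, \nonumber\\
Y(e^\alpha,x)&=\exp\Big(\sum_{k\ge1}\frac{\alpha(-k)}{k}x^k\Big)
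\exp\Big(-\sum_{k\ge1}\frac{\alpha(k)}{k}x^{-k}\Big)e^\alpha x^\alpha. \label{Ye}
\end{align}
Here $e^\alpha x^\alpha(v\otimes e^\beta)
=\epsilon(\alpha,\beta)x^{(\alpha,\beta)}v\otimes e^{\alpha+\beta}$, and the
cocycle $\epsilon:L\times L\to\{\pm1\}$ is bimultiplicative.

Zhu's square bracket modes of $h$ are defined by
\begin{equation}
Y[h,w]=\sum_{k\in\mathbb Z}h[k]w^{-k-1}=e^wY(h,e^w-1). \label{square}
\end{equation}
They satisfy the same commutation relations as the $h(k)$.

The following two properties hold in every VOA $V$. The first is
\emph{rationality and commutativity} \cite[Proposition 3.5.1]{FHL}. For
$u_1,\ldots,u_n,b\in V$ and $b'$ in the graded dual of $V$, the series
\begin{equation}
\langle b',Y(u_1,x_1)\cdots Y(u_n,x_n)b\rangle \label{R}
\end{equation}
is the expansion in $|x_1|>\cdots>|x_n|>0$ of a rational function
$R(u_1,x_1;\ldots;u_n,x_n)$. Its poles lie on $x_i=0$ and $x_i=x_j$, and it is
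unchanged when the pairs $(u_i,x_i)$ are permuted. The second is the
\emph{associator formula}, a residue of the Jacobi identity:
\begin{equation}
Y(h(k)u,y)=\Res_x\big\{(x-y)^kY(h,x)Y(u,y)-(-y+x)^kY(u,y)Y(h,x)\big\}.
\label{assoc}
\end{equation}
Each binomial here is expanded in nonnegative powers of its second term.

\section{Torus $n$-point Functions}

Fix $\beta\in L$ and put $N=M\otimes e^\beta$, with partition function
$Z_N=q^{(\beta,\beta)/2}/\eta(\tau)^l$. Throughout, $\alpha_1,\ldots,\alpha_n$ are
elements of $L$ with $\alpha_1+\cdots+\alpha_n=0$. The $n$-point function of
states $u_i\in M\otimes e^{\alpha_i}$ is
\begin{equation}
F_N(u_1,z_1;\ldots;u_n,z_n)=\Tr_N\,Y(q_1^{L(0)}u_1,q_1)\cdots
Y(q_n^{L(0)}u_n,q_n)\,q^{L(0)-l/24}. \label{F}
\end{equation}
The coefficient of each power of $q$ is a finite sum of matrix elements
(\ref{R}). It is therefore a rational function of $q_1,\ldots,q_n$, symmetric in
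the pairs $(u_i,z_i)$. In this section all identities and expansions are taken
coefficientwise in $q$, with $K$ and $P_k$ expanded by means of (\ref{Kq}).

We first show how a current inserted near $z_i$ creates oscillators there.

\begin{lemma}
\label{fusion} For $h\in\mathfrak H$ and $r\ge1$,
\[
[w^{r-1}]\,F_N(h,z_i+w;u_1,z_1;\ldots;u_n,z_n)
=F_N(u_1,z_1;\ldots;h[-r]u_i,z_i;\ldots;u_n,z_n).
\]
\end{lemma}

\begin{proof}
Let $|x_1|>\cdots>|x_n|>0$. By (\ref{assoc}) and commutativity,
$R(\ldots;h(k)u_i,x_i;\ldots)$ is the difference of the integrals of
\[
\frac{1}{2\pi\mathrm{i}}(x-x_i)^kR(h,x;u_1,x_1;\ldots;u_n,x_n)\,dx
\]
over two circles centred at $0$, one just outside $x_i$ and one just inside. This
difference is the residue at $x=x_i$. So the Laurent expansion of
$R(h,x;u_1,x_1;\ldots)$ at $x=x_i$ is obtained by deleting $(h,x)$ and replacing
$u_i$ by $Y(h,x-x_i)u_i$.

Apply this to the matrix elements in (\ref{F}), with $x_i=q_i$ and $x=q_ie^w$.
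Since $h$ has weight $1$ and $h(k)$ lowers weights by $k$, we have
\[
Y(x^{L(0)}h,x-q_i)\,q_i^{L(0)}u_i=q_i^{L(0)}e^wY(h,e^w-1)u_i=q_i^{L(0)}Y[h,w]u_i.
\]
The coefficient of $w^{r-1}$ in $Y[h,w]$ is $h[-r]$.
\end{proof}

Next comes the only trace that we have to compute. For any
$\lambda\in\mathfrak H$, not necessarily in $L$, define on $N$
\[
W(\lambda,z)=e^{(\lambda,\beta)z}
\exp\Big(\sum_{k\ge1}\frac{\lambda(-k)}{k}e^{kz}\Big)
\exp\Big(-\sum_{k\ge1}\frac{\lambda(k)}{k}e^{-kz}\Big).
\]

\begin{lemma}
\label{trace} Let $\lambda_1,\ldots,\lambda_p\in\mathfrak H$ have sum $\lambda$.
For $\re z_1>\cdots>\re z_p$,
\begin{multline*}
\Tr_N W(\lambda_1,z_1)\cdots W(\lambda_p,z_p)\,q^{L(0)-l/24}\\
=Z_N\exp\Big(\sum_i(\lambda_i,\beta)z_i+\sum_{i<j}(\lambda_i,\lambda_j)G(z_{ij})
-(\lambda,\lambda)g(0)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Set aside the scalars $e^{(\lambda_i,\beta)z_i}$. Move all annihilation operators
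to the right, using $e^Se^T=e^{[S,T]}e^Te^S$ for scalar $[S,T]$. This produces the
factor
\begin{equation}
\exp\Big(\sum_{i<j}(\lambda_i,\lambda_j)\log(1-e^{-z_{ij}})\Big). \label{order}
\end{equation}
The remaining operator is the tensor product, over the variables $X=a_c(-k)$, of
the operators $e^{AX}e^{B\,\partial/\partial X}$, where
\[
A=\frac1k\sum_i(a_c,\lambda_i)e^{kz_i},\qquad B=-\sum_j(a_c,\lambda_j)e^{-kz_j}.
\]
Such an operator sends $X^d$ to $e^{AX}(X+B)^d$, in which $X^d$ has coefficient
$\sum_\nu\binom d\nu(AB)^\nu/\nu!$. Its graded trace on $\mathbb C[X]$ is
therefore
\[
\sum_{d,\nu\ge0}q^{kd}\binom d\nu\frac{(AB)^\nu}{\nu!}
=\sum_{\nu\ge0}\frac{(AB)^\nu}{\nu!}\,\frac{q^{k\nu}}{(1-q^k)^{\nu+1}}
=\frac{1}{1-q^k}\exp\Big(\frac{AB\,q^k}{1-q^k}\Big).
\]
Multiply over $c$ and $k$; only finitely many factors affect a given power of
$q$. Including $q^{(\beta,\beta)/2-l/24}$, we obtain
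$Z_N\exp\big(-\sum_{i,j}(\lambda_i,\lambda_j)g(z_{ij})\big)$. Now
\[
\sum_{i,j}(\lambda_i,\lambda_j)g(z_{ij})=(\lambda,\lambda)g(0)
+\sum_{i<j}(\lambda_i,\lambda_j)\big(g(z_{ij})+g(-z_{ij})-2g(0)\big),
\]
and the last sum combines with (\ref{order}) to give the terms in $G$.

This is a calculation with formal series in the $e^{\pm z_i}$, whose coefficients
are polynomials in the $\lambda_i$. At each order in $q$ the only infinite series
is (\ref{order}), which converges locally uniformly in the stated region. In
particular, the identity may be differentiated termwise in the $\lambda_i$ and
the $z_i$.
\end{proof}

Differentiating Lemma \ref{trace} gives the $n$-point functions of lattice states
with any number of currents. Let $\Phi=\{1,\ldots,m\}$ with $m\ge0$, and put
\begin{equation}
F_0=\frac{q^{(\beta,\beta)/2}}{\eta(\tau)^l}\prod_{i=1}^ne^{(\beta,\alpha_i)z_i}
\prod_{1\le i<j\le n}\epsilon(\alpha_i,\alpha_j)K(z_{ij})^{(\alpha_i,\alpha_j)}.
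\label{F0}
\end{equation}

\begin{proposition}
\label{currents} For $h_1,\ldots,h_m\in\mathfrak H$,
\begin{multline}
F_N(h_1,y_1;\ldots;h_m,y_m;e^{\alpha_1},z_1;\ldots;e^{\alpha_n},z_n)\\
=F_0\sum_{\varphi\in\Inv(\Phi)}\ \prod_{\{s,t\}}(h_s,h_t)P_2(y_s-y_t)
\prod_{\{s\}}\Big(h_s,\beta+\sum_{j=1}^nP_1(y_s-z_j)\alpha_j\Big), \label{gen}
\end{multline}
where the products run over the orbits of $\varphi$ of sizes two and one.
\end{proposition}

\begin{proof}
Both sides are meromorphic at each order in $q$, so we may assume that
$\re y_1>\cdots>\re y_m>\re z_1>\cdots>\re z_n$.

By (\ref{Ye}), the $i$th lattice operator contributes its two exponentials and
the scalar
\[
\epsilon\Big(\alpha_i,\beta+\sum_{j>i}\alpha_j\Big)
\exp\Big(z_i\Big(\alpha_i,\beta+\tfrac12\alpha_i+\sum_{j>i}\alpha_j\Big)\Big).
\]
Since $\sum_i\alpha_i=0$, we have $\prod_i\epsilon(\alpha_i,\beta)=1$ and
$\frac12\alpha_i+\sum_{j>i}\alpha_j
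=\frac12\sum_{j>i}\alpha_j-\frac12\sum_{j<i}\alpha_j$. The product of the $n$
lattice operators therefore acts on $N$ as
\begin{equation}
\Big(\prod_{i<j}\epsilon(\alpha_i,\alpha_j)e^{(\alpha_i,\alpha_j)z_{ij}/2}\Big)
W(\alpha_1,z_1)\cdots W(\alpha_n,z_n). \label{lattice}
\end{equation}
Each current also acts on $N$, where it equals
\[
Y(e^yh,e^y)=\sum_{k\in\mathbb Z}h(k)e^{-ky}=\partial_y\,[\xi^1]\,W(\xi h,y).
\]

Accordingly, we apply Lemma \ref{trace} to the vectors
$\xi_1h_1,\ldots,\xi_mh_m,\alpha_1,\ldots,\alpha_n$, take the coefficient of
$\xi_1\cdots\xi_m$, and apply $\partial_{y_1}\cdots\partial_{y_m}$. By (\ref{G}),
the factors independent of the $\xi_s$, together with the scalar in
(\ref{lattice}), give $F_0$. Modulo the squares $\xi_s^2$, the rest of the
exponential is
\[
\prod_s(1+\xi_sb_s)\prod_{s<t}(1+\xi_s\xi_tb_{st}),
\]
where
\[
b_s=\Big(h_s,\,y_s\beta+\sum_jG(y_s-z_j)\alpha_j\Big),\qquad
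b_{st}=(h_s,h_t)\big(G(y_s-y_t)-2g(0)\big).
\]
The coefficient of $\xi_1\cdots\xi_m$ is
$\sum_{\varphi}\prod_{\{s,t\}}b_{st}\prod_{\{s\}}b_s$. In each term, each $y_s$
occurs in only one factor, so we may differentiate factor by factor. By (\ref{G})
and $\sum_j\alpha_j=0$, the derivatives $\partial_{y_s}\partial_{y_t}b_{st}$ and
$\partial_{y_s}b_s$ are the factors in (\ref{gen}).
\end{proof}

We now pass to general Fock states. Divide $\Phi$ into disjoint, possibly empty,
subsets $\Phi_1,\ldots,\Phi_n$. Give each $s\in\Phi$ a vector $h_s\in\mathfrak H$
and a label $r_s\ge1$, and set
\begin{equation}
u_i=\Big(\prod_{s\in\Phi_i}h_s[-r_s]\Big)e^{\alpha_i}. \label{states}
\end{equation}
When every $h_s$ is one of $a_1,\ldots,a_l$, these are the Fock states on the
cylinder written $v_i\otimes e^{\alpha_i}$ in \cite{MT}. For distinct
$s\in\Phi_i$ and $t\in\Phi_j$ define
\begin{align}
\gamma(\{s,t\})&=
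\begin{cases}
(h_s,h_t)\,C(r_s,r_t), & i=j,\\
(h_s,h_t)\,D(r_s,r_t,z_{ij}), & i\ne j,
\end{cases} \label{pair}\\
\gamma(\{s\})&=\Big(h_s,\ \delta_{r_s,1}\beta+C(r_s,0)\alpha_i
+\sum_{k\ne i}D(r_s,0,z_{ik})\alpha_k\Big). \label{single}
\end{align}
For an involution $\varphi$, let $\Gamma(\varphi)$ be the product of
$\gamma(\Xi)$ over its orbits $\Xi$.

\begin{theorem}[Mason--Tuite]
\label{main} For the states (\ref{states}),
\[
F_N(u_1,z_1;\ldots;u_n,z_n)=Q_N\,F_N(e^{\alpha_1},z_1;\ldots;e^{\alpha_n},z_n),
\qquad Q_N=\sum_{\varphi\in\Inv(\Phi)}\Gamma(\varphi),
\]
and $F_N(e^{\alpha_1},z_1;\ldots;e^{\alpha_n},z_n)$ is the product (\ref{F0}). If
every $h_s$ is one of $a_1,\ldots,a_l$, and $\Phi^c=\{s\in\Phi\mid h_s=a_c\}$,
then
\begin{equation}
Q_N=\prod_{c=1}^l\ \sum_{\varphi\in\Inv(\Phi^c)}\Gamma(\varphi). \label{factor}
\end{equation}
\end{theorem}

\begin{proof}
The formula for pure lattice states is the case $m=0$ of Proposition
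\ref{currents}. In general, for $s=m,m-1,\ldots,1$ in turn, perform the following
operation on (\ref{gen}): put $y_s=z_i+w$, where $s\in\Phi_i$, and take the
coefficient of $w^{r_s-1}$.

On the left, Lemma \ref{fusion} shows that each step removes the current $h_s$
and applies $h_s[-r_s]$ to the state at $z_i$. We end with
$F_N(u_1,z_1;\ldots;u_n,z_n)$.

On the right, each $y_s$ occurs in only one factor of each term, so the
operations act factor by factor. A pair factor becomes (\ref{pair}) by (\ref{C})
and (\ref{D}). A singleton factor becomes (\ref{single}) by (\ref{C0}) and
(\ref{D0}). We end with $F_0Q_N$.

Finally, if every $h_s$ belongs to the orthonormal basis, then
$\Gamma(\varphi)=0$ unless $\varphi$ preserves each $\Phi^c$. This gives
(\ref{factor}).
\end{proof}

The $n$-point functions of the free boson VOA $M$ are the case
$\alpha_1=\cdots=\alpha_n=\beta=0$. There (\ref{single}) vanishes, and only
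involutions without fixed points contribute.

\section{Convergence and Symmetry of $n$-point Functions}

No convergence in $q$ was assumed above. It follows from the formula.

\begin{corollary}
Let $|q_1|>\cdots>|q_n|$. For the states (\ref{states}), the $q$-series (\ref{F})
converges to $Q_NF_0$ when $0<|q|<|q_n/q_1|$. Its sum extends to a meromorphic
function of $(z_1,\ldots,z_n)\in\mathbb C^n$.
\end{corollary}

\begin{proof}
In the disc $|q|<|q_n/q_1|$, the series $g(\pm z_{ij})$, their $z$-derivatives
and the $E_k$ are holomorphic in $q$, and $q^{-1/24}\eta(\tau)$ is holomorphic
and nonzero. By (\ref{Kq}), $q^{l/24-(\beta,\beta)/2}Q_NF_0$ is then holomorphic
in this disc. By Theorem \ref{main}, its Taylor series is
$q^{l/24-(\beta,\beta)/2}F_N$. The last assertion holds because the prime form is
an entire function of $z$.
\end{proof}

\begin{remark}
\label{misprint}\upshape In the arXiv version of \cite{MT}, the sum in the weight
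(\ref{single}) is printed with the range $k>i$ instead of $k\ne i$. That reading
contradicts the symmetry of $F_N$. Take $l=1$, $a=a_1$, $\beta=0$ and
$\alpha\ne0$. With either range,
\[
F_N(a[-1]e^\alpha,z_1;e^{-\alpha},z_2)=-(a,\alpha)P_1(z_{12})F_0\ne0.
\]
Exchanging the two insertions leaves $F_N$ unchanged, but the range $k>i$ would
then give $0$, since $C(1,0)=0$. The recursion from which the weight is derived
in \cite{MT} does sum over all the other insertion points, so Theorem \ref{main}
is the statement intended there.
\end{remark}

\end{document}
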